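# A short proof that relatively compact perturbations create no spurious Galerkin eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strauss proved that the Galerkin method for a relatively compact perturbation $T+A$ of a semibounded self-adjoint operator $T$ is reliable, algebraic multiplicities included, wherever it is reliable for $T$. We give a short direct proof. The Galerkin errors of the two resolvents need not tend to zero in norm, but their difference does. Integrating this relation and counting dimensions gives the theorem. The proof needs fewer hypotheses on $A$, and it shows that where the method does pollute, both operators have the same number of spurious eigenvalues.

## 1. The theorem

Let $T$ be self-adjoint and bounded below in a complex Hilbert space $H$. Let $\mathfrak t$ be its closed form, and let $V=\operatorname{Dom}(\mathfrak t)$ carry the form norm. Assume that

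$$A:V\to H\quad\text{is compact,}$$

that is, $A$ is $|T|^{1/2}$-compact. Put $S=T+A$ on $\operatorname{Dom}(T)$.

Let $L_n\subset V$ be finite-dimensional subspaces with $\operatorname{dist}_V(u,L_n)\to0$ for every $u\in V$. Let $P_n$ be the orthogonal projection of $H$ onto $L_n$. The Galerkin operators on $L_n$ are defined by

$$\langle T_nu,v\rangle=\mathfrak t(u,v)\quad(u,v\in L_n),\qquad S_n=T_n+P_nA|_{L_n}.$$

Write $\sigma_\infty(S)=\{z:\operatorname{dist}(z,\sigma(S_n))\to0\}$, and define $\sigma_\infty(T)$ likewise. For a circle $\Gamma$, let $N_\Gamma(X)$ be the total algebraic multiplicity of the eigenvalues of an operator $X$ inside $\Gamma$.

We use the definitions of [1]. A set $\Gamma\subset\mathbb C$ is **$T_n$-regular** if there is $\delta>0$ such that, for all large $n$,

$$\|(T_n-z)u\|\ge\delta\|u\|\qquad(z\in\Gamma,\ u\in L_n).$$

The term **$S_n$-regular** is defined in the same way. An open set $U\subset\mathbb C$ is **$T_n$-uniform** if:

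- **(U1)** every compact subset of $U\cap\rho(T)$ is $T_n$-regular;
- **(U2)** $U\cap\sigma_\infty(T)=U\cap\sigma(T)\subset\sigma_{\rm dis}(T)$;
- **(U3)** if a circle $\Gamma\subset U$ is centred at a point of $U\cap\sigma(T)$ and neither meets nor encloses any other point of $\sigma(T)$, then $N_\Gamma(T_n)=N_\Gamma(T)$ for all large $n$.

**Theorem 1** (Strauss [1]).

**(a) Stability.** *Every compact $T_n$-regular subset of $\rho(S)$ is $S_n$-regular.*

**(b) Spectral exactness.** *If $U$ is $T_n$-uniform, then $\sigma_\infty(S)\cap U=\sigma(S)\cap U$.*

**(c) Multiplicity.** *Let $U$ be $T_n$-uniform and $\lambda\in U$. Let $\Gamma\subset U$ be a circle centred at $\lambda$ that neither meets nor encloses any point of $\sigma(T)\cup\sigma(S)$ other than $\lambda$. If $\lambda\notin\sigma(T)$, let the disc bounded by $\Gamma$ lie in $U$. Then $N_\Gamma(S_n)=N_\Gamma(S)$ for all large $n$.*

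These are Theorems 2.3, 2.5 and 2.9 in the arXiv version of [1]. The condition on the disc is left implicit there. Section 4 shows that it cannot be omitted.

We obtain (b) and (c) together from the following identity, which does not assume that the method is reliable inside $\Gamma$.

**Theorem 2.** *Let $\Gamma\subset\rho(S)$ be a $T_n$-regular circle whose closed disc does not meet $\sigma_{\rm ess}(T)$. Then, for all large $n$,*

$$N_\Gamma(S_n)-N_\Gamma(S)=N_\Gamma(T_n)-N_\Gamma(T).$$

## 2. Earlier work and what is new

The proof in [1] treats the three parts separately and uses five lemmas. It relies on repeated extraction of subsequences, eigenspace gap estimates from Chatelin's theory [2], and a case analysis of Jordan chains. It ends with an analytic deformation of the trial spaces.

There are also two general approaches to results of this kind.

- **Limiting essential spectrum.** Boulton, Boussaïd and Lewin [3] introduced this set and proved its invariance under a class of self-adjoint perturbations. Bögli [4] extended it to non-self-adjoint operators and proved spectral exactness outside it. To apply her results, one checks strong resolvent convergence and discrete compactness, and then uses her perturbation and exactness theorems. That exactness theorem concerns spectra as sets, so it does not give (c).
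- **Regular convergence.** The theory of Vainikko [5] and Karma [6] does treat multiplicities; see also [2, 7]. Here one has to deduce regular convergence from (U1)–(U3). The counting is then done by the general multiplicity theorem of that theory.

The contributions of this paper are as follows.

1. **A direct proof of all of Theorem 1.** It consists of one resolvent relation, (5) below, and one injective map between finite-dimensional spaces. It uses no spectral approximation theorem, subsequences, weak limits, Jordan chains or deformations.
2. **Fewer hypotheses.** In [1] it is also assumed that $A$ is closed, that $(T+A)^*=T+A^*$, and that a relative form bound holds. We use none of these. For example, we allow the non-closable perturbation $Au=u(0)h$ of $-d^2/dx^2$ in $L^2(\mathbb R)$, where $0\ne h\in L^2(\mathbb R)$.
3. **The exact count in Theorem 2.** It holds even if the number of spurious eigenvalues tends to infinity. I have not found it in the literature.

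The tools are classical. The substitution $L_n\mapsto T^{1/2}L_n$ appears in [1, 3]. The operator $I+A(T-z)^{-1}$ is the usual Birman–Schwinger factor. The use of compactness to turn strong convergence into norm convergence is standard for projection methods [2, 8].

Beyond elementary operator theory, we quote only Weyl's theorem [9, Theorem XIII.14 and its Corollary 2]: *if $T$ is self-adjoint and $A(T-i)^{-1}$ is compact, then $T+A$ is closed on $\operatorname{Dom}(T)$, and its spectrum outside $\sigma_{\rm ess}(T)$ consists of isolated eigenvalues of finite algebraic multiplicity.* This fact does not involve the trial spaces, and [1] also takes it as background.

## 3. Proof of Theorems 1 and 2

After adding a constant to $T$, we may assume $T\ge I$ and $\|u\|_V=\|T^{1/2}u\|$. Put $B=T^{-1/2}$, and let $\Pi_n$ be the orthogonal projection of $H$ onto $T^{1/2}L_n$. Our hypotheses say that $AB$ is compact on $H$ and that $\Pi_n\to I$ strongly.

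Fix a compact $T_n$-regular set $\Gamma\subset\rho(S)$, and let $n$ be large. We write $o(1)$ for a term whose **norm** tends to zero as $n\to\infty$, uniformly in $z\in\Gamma$. A *compact family* is a norm-continuous function $K=K(z)$ on $\Gamma$ whose values are compact operators on $H$. Every compact family satisfies

$$(I-\Pi_n)K=o(1),\qquad K(I-\Pi_n)=o(1).\tag{1}$$

Indeed, this holds for a single operator of finite rank, and $K(\Gamma)$ has a finite $\varepsilon$-net of such operators for every $\varepsilon>0$.

### Step 1. The unperturbed resolvents

Write $R=R(z)=(T-z)^{-1}$ and $R_n=R_n(z)=(T_n-z)^{-1}P_n$. By regularity, $R_n$ is uniformly bounded on $\Gamma$.

For $f\in H$, the vector $u=B\Pi_nBf$ lies in $L_n$ and satisfies $\mathfrak t(u,v)=\langle\Pi_nBf,T^{1/2}v\rangle=\langle f,v\rangle$ for all $v\in L_n$. Hence

$$R_n(0)=B\Pi_nB,\qquad R(0)=B^2.$$

The first resolvent identity reads

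$$R_n=(I+zR_n)R_n(0)=R_n(0)(I+zR_n),\tag{2}$$

and likewise for $R$.

We first check that $\Gamma\subset\rho(T)$. By (2), $(I+zR_n)(I-zR_n(0))=I$. So $\|f\|\le M\|f-zR_n(0)f\|$ with $M$ independent of $n$. Taking $f=Tu$ and letting $n\to\infty$ gives $\|u\|\le\|Tu\|\le M\|(T-z)u\|$. As $T$ is self-adjoint, $z\in\rho(T)$.

Now multiply $R(0)-R_n(0)=B(I-\Pi_n)B$ by $I+zR$ on one side and by $I+zR_n$ on the other. By (2),

$$\begin{aligned}R-R_n&=(I+zR)\,B(I-\Pi_n)B\,(I+zR_n)\\&=(I+zR_n)\,B(I-\Pi_n)B\,(I+zR).\end{aligned}$$

The family $A(I+zR)B=AB(I+zR)$ is compact, and so is $B(I+zR)K$ for every compact family $K$. Applying (1) to the first and second lines respectively, we get

$$A(R_n-R)=o(1),\qquad (R_n-R)K=o(1)\ \text{ for every compact family }K.\tag{3}$$

### Step 2. The perturbed resolvents

The family $AR=(AB)B(I+zR)$ is compact. The operator $I+AR=(S-z)R$ is invertible because $\Gamma\subset\rho(S)$. Its inverse is $I+K$, where $K=-AR(I+AR)^{-1}$ is a compact family. Thus

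$$G:=(S-z)^{-1}=R(I+K).$$

By (3), $I+AR_n$ is invertible for large $n$, with inverse $I+K+o(1)$. Since

$$(S_n-z)R_n=P_n(I+AR_n),$$

the operator $S_n-z$ maps the finite-dimensional space $L_n$ onto itself. It is therefore invertible, and

$$G_n:=(S_n-z)^{-1}P_n=R_n(I+AR_n)^{-1}=R_n(I+K)+o(1).\tag{4}$$

In particular, $G_n$ is uniformly bounded on $\Gamma$. **This proves Theorem 1(a).**

Subtracting $G$ from (4) and using $(R_n-R)K=o(1)$ gives the key relation

$$\boxed{\,G_n-G=R_n-R+o(1).\,}\tag{5}$$

### Step 3. Counting

Let $\Gamma$ now be a circle as in Theorem 2. Apply $-\frac1{2\pi i}\oint_\Gamma dz$ to $R,R_n,G,G_n$, and call the resulting Riesz projections $E,E_n,F,F_n$. Their ranks are $N_\Gamma(T)$, $N_\Gamma(T_n)$, $N_\Gamma(S)$, $N_\Gamma(S_n)$. All four ranks are finite, the third by Weyl's theorem.

The projections are uniformly bounded. By (5) and (3),

$$F_n-F=E_n-E+o(1),\qquad (E_n-E)K=o(1),\qquad(F_n-F)K=o(1)\tag{6}$$

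for every fixed compact operator $K$, in particular for $K=E$ and $K=F$.

We claim that for large $n$ the linear map

$$\operatorname{Ran}F_n\oplus\operatorname{Ran}E\longrightarrow\operatorname{Ran}E_n\oplus\operatorname{Ran}F,\qquad(x,y)\longmapsto\big(E_n(x-Ex+y),\ Fx\big)$$

is injective. Suppose that $(x,y)$ lies in its kernel and $\|x\|+\|y\|=1$. The errors below are uniform in such $(x,y)$, since (6) holds in operator norm.

As $Fx=0$, we have $(F_n-F)x=x$. Also $y=Ey$ and $E_nE=E+o(1)$. Hence

$$0=E_n(x-Ex+y)=(E_n-E)x+y+o(1)=x+y+o(1).$$

Apply $F_n-F$ to this equation. It fixes $x$, and it sends $y=Ey$ to $o(1)$. So $x=o(1)$, and then $y=o(1)$. For large $n$ this contradicts $\|x\|+\|y\|=1$, which proves the claim.

It follows that

$$\operatorname{rank}F_n+\operatorname{rank}E\le\operatorname{rank}E_n+\operatorname{rank}F.$$

We used only that $E,E_n,F,F_n$ are uniformly bounded finite-rank projections satisfying (6). These properties are symmetric in $(E,E_n)$ and $(F,F_n)$, so the reverse inequality also holds. **This proves Theorem 2.**

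### Step 4. Uniform sets

Let $\lambda$ and $\Gamma$ be as in Theorem 1(c). By (U1) and (U2), Theorem 2 applies to $\Gamma$. If $\lambda\in\sigma(T)$, then $N_\Gamma(T_n)=N_\Gamma(T)$ for large $n$ by (U3). Otherwise the closed disc is $T_n$-regular by (U1), so both numbers are zero for large $n$. In either case $N_\Gamma(S_n)=N_\Gamma(S)$ for large $n$. **This proves (c).**

Finally, let $\lambda\in U$. By (U2) and Weyl's theorem, (c) applies to every sufficiently small circle about $\lambda$. If $\lambda\in\sigma(S)$, each such circle encloses an eigenvalue of $S_n$ for all large $n$, so $\lambda\in\sigma_\infty(S)$. If $\lambda\notin\sigma(S)$, such a circle encloses none for all large $n$, so $\lambda\notin\sigma_\infty(S)$. **This proves (b).** ∎

## 4. The condition on the disc is necessary

We use a standard example of pollution; compare [3, Example 1]. Let $(e_k^\pm)_{k\ge1}$ be an orthonormal basis, and put

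$$Te_k^\pm=\pm e_k^\pm,\qquad A=-\tfrac34\langle\,\cdot\,,e_1^+\rangle e_1^+,\qquad L_n=\operatorname{span}\{e_1^\pm,\dots,e_{n-1}^\pm,\ e_n^++e_n^-\}.$$

For $n\ge2$ we have $\sigma(T_n)=\{-1,0,1\}$, so $U=\mathbb C\setminus\{-1,0,1\}$ is $T_n$-uniform. The circle $|z-\frac14|=\frac12$ lies in $U$. The only point of $\sigma(T)\cup\sigma(S)$ in its closed disc is the simple eigenvalue $\frac14$ of $S$. However, the circle encloses two eigenvalues of $S_n$, namely $\frac14$ and $0$.

So (c) would be false without the condition on the disc. Theorem 2 still applies to this circle, and both sides of its identity equal $1$.

## 5. The application to eigenvalues in gaps

Strauss uses Theorem 1 to compute eigenvalues of $T$ after lifting them off the real axis by a perturbation $iQ$, where $Q$ is an orthogonal projection. The method is developed further in [10]. For completeness we also give a short proof of the lifting theorem [1, Theorem 3.6]. Nothing above depends on this section.

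Let $T$ be bounded, and let $a<b$ be real points of $\rho(T)$ with $\Lambda:=\sigma(T)\cap[a,b]\subset\sigma_{\rm dis}(T)$. Let $E$ be the spectral projection of $T$ for $\Lambda$. Let $Q_n$ be the orthogonal projection of $H$ onto the spectral subspace of $T_n$ for $[a,b]$. Put

$$\delta_n=\|(I-P_n)E\|,\qquad\Omega=\{z:\ a\le\operatorname{Re}z\le b,\ |z-a|\ge1,\ |z-b|\ge1\}.$$

Then $\delta_n\to0$, and the finite set $\Lambda+i$ lies in the interior of $\Omega$.

**Theorem 3.** *There is a constant $C$ such that, for all large $n$, the set $\sigma(T+iQ_n)\cap\Omega$ lies in the union of the discs*

$$|z-\lambda-i|\le C\delta_n^2\qquad(\lambda\in\Lambda).$$

*The total algebraic multiplicity in the disc about $\lambda+i$ is $\dim\ker(T-\lambda)$.*

In [1], the excluded discs about $a$ and $b$ have radius $1+O(\delta_n)$ rather than $1$.

**Proof.** Put $g=\operatorname{dist}(\{a,b\},\sigma(T))>0$, $Q'=I-Q_n$ and $\varepsilon=\|Q'E\|$.

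We bound $\varepsilon$ by the residual argument of [1]. If $T\psi=\lambda\psi$ with $\lambda\in\Lambda$ and $\|\psi\|=1$, then $(T_n-\lambda)P_n\psi=-P_nT(I-P_n)\psi$. The eigenvalues of $T_n$ outside $[a,b]$ are at distance at least $g$ from $\lambda$, so $\|(P_n-Q_n)\psi\|\le\|T\|\delta_n/g$. Using an orthonormal eigenbasis of $\operatorname{Ran}E$, we get

$$\varepsilon\le(\operatorname{rank}E)^{1/2}\,(1+\|T\|/g)\,\delta_n.\tag{7}$$

For $0\le s\le1$, let $M_s=T+i(I-sQ')$. Then $M_0=T+i$ and $M_1=T+iQ_n$. Fix $z\in\Omega$ and write $M_s-z$ as a block matrix on $\operatorname{Ran}E\oplus\ker E$.

- The distance from $z$ to $\sigma(T)\setminus\Lambda$ is at least $\gamma:=\sqrt{1+g^2}>1$. Since $\|I-sQ'\|\le1$, the lower right block has an inverse of norm at most $1/(\gamma-1)$.
- The two off-diagonal blocks have norm at most $\varepsilon$.
- The upper left block differs from the normal operator $(T+i-z)|_{\operatorname{Ran}E}$ by at most $\|EQ'E\|=\varepsilon^2$ in norm.

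The Schur complement on $\operatorname{Ran}E$ therefore differs from that normal operator by at most

$$r:=\varepsilon^2+\frac{\varepsilon^2}{\gamma-1}.$$

Hence $M_s-z$ is invertible whenever $z\in\Omega$ and $\operatorname{dist}(z,\Lambda+i)>r$. By (7), $r\le C\delta_n^2$. Taking $s=1$ proves the first assertion.

Now fix disjoint closed discs of positive radius in $\Omega$, centred at the points of $\Lambda+i$. For large $n$, their boundaries lie in $\rho(M_s)$ for every $s\in[0,1]$. The corresponding Riesz projections are norm-continuous in $s$, so their ranks are constant. At $s=0$, the rank for the disc about $\lambda+i$ is $\dim\ker(T-\lambda)$. ∎

## References

1. M. Strauss, *The Galerkin method for perturbed self-adjoint operators and applications*, J. Spectr. Theory 4 (2014), 113–151; arXiv:1309.0232.
2. F. Chatelin, *Spectral Approximation of Linear Operators*, Academic Press, 1983.
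3. L. Boulton, N. Boussaïd and M. Lewin, *Generalised Weyl theorems and spectral pollution in the Galerkin method*, J. Spectr. Theory 2 (2012), 329–354; arXiv:1011.3634.
4. S. Bögli, *Local convergence of spectra and pseudospectra*, J. Spectr. Theory 8 (2018), 1051–1098; arXiv:1605.01041.
5. G. Vainikko, *Funktionalanalysis der Diskretisierungsmethoden*, Teubner, 1976.
6. O. Karma, *Approximation in eigenvalue problems for holomorphic Fredholm operator functions I*, Numer. Funct. Anal. Optim. 17 (1996), 365–387.
7. B. Gong and J. Sun, *Regular convergence and finite element methods for eigenvalue problems*, Electron. Trans. Numer. Anal. 58 (2023), 228–243.
8. P. M. Anselone, *Collectively Compact Operator Approximation Theory and Applications to Integral Equations*, Prentice-Hall, 1971.
9. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
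10. J. Hinchcliffe and M. Strauss, *Spectral enclosure and superconvergence for eigenvalues in gaps*, arXiv:1401.4066.
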